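\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\pr}{\mathrm{pr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Integrable systems associated to arbitrary open extensions]{Integrable systems associated to arbitrary open extensions of Dubrovin--Frobenius manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We associate systems of commuting PDEs to any single solution of open WDVV equation that is not linear in the boundary variable. We classify these systems and construct their dispersive deformations. In types A and D they contain the equations that Basalaev obtained from stabilizing families. We also show that his type D system is the dispersionless limit of a modified two--component BKP hierarchy, which we write in Fay form.
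\end{abstract}
\maketitle

\section{Introduction}

The construction of Dubrovin and Zhang \cite{DZ} turns one Dubrovin--Frobenius manifold into an integrable hierarchy. The construction of \cite{BDbN} starts instead from an infinite family of potentials whose second derivatives stabilize, and gives larger hierarchies, such as dispersionless KP. Its authors pointed out that it misses $E_6$, $E_7$ and $E_8$, which lie in no evident family. Basalaev \cite{B} carried it over to the open potentials of type A and D. He identified the type A system with the dispersionless modified KP (mKP) hierarchy. He expected the type D system to be related to a modified BKP hierarchy, and left this question open.

Ma \cite{M1,M2} later treated the genus zero Hurwitz spaces and their even parts. He identified the resulting dispersionless systems, including those of \cite{B}, with extensions of the Whitham hierarchy and its reductions. Further open potentials of Hurwitz spaces appear in \cite{Alm,BR}, and the closed type D system is revisited in \cite{B2}. As far as we know, all systems of the kind considered in \cite{B} have so far come from stabilizing families. In this paper we remove the need for a family, and we answer the type D question with dispersion.

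\subsection{Open WDVV equation}
Let $F^c(v^1,\dots,v^N)$ solve WDVV equation, with metric $\eta$, structure constants $c_{\alpha\beta}^\gamma$ and unit $\p/\p v^1$. Subscripts of the potentials and of $\lambda$ and $s$ below denote partial derivatives. Repeated Greek indices are summed. For a function $F^o(v,s)$ put $\lambda:=F^o_s$. Open WDVV equation \cite{HS} requires that $c_{\alpha\beta}^\mu F^o_{\mu\gamma}+F^o_{\alpha\beta}\lambda_\gamma$ be symmetric in $\alpha,\gamma$ and that
\begin{equation}\label{oWDVV}
c_{\alpha\beta}^\gamma\lambda_\gamma+\lambda_sF^o_{\alpha\beta}=\lambda_\alpha\lambda_\beta .
\end{equation}
We use the normalization $F^c_{1\alpha}=u_\alpha:=\eta_{\alpha\beta}v^\beta$ and $F^o_1=s$. We work with formal series at a point $(v_\circ,s_\circ)$ and assume only that
\[
\lambda_s(v_\circ,s_\circ)\neq0 .
\]
Semisimplicity and homogeneity are not needed. Every $F^c$ has such an extension. For example, if $\eta_{1\mu}=1$, one can take $F^o=F^c_\mu-\frac12(s-u_\mu)^2$. More interesting examples come from superpotentials \cite{Alm} and from the Welschinger invariants of the plane \cite{HS}.

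\subsection{System of commuting PDEs}
The equations of \cite{B} are $\p_\alpha\p_\beta f=F^c_{\alpha\beta}$ and $\p_0\p_\alpha f=F^o_\alpha$, where one substitutes $u_\gamma=\p_1\p_\gamma f$ and $s=\p_1\p_0f$. They can be compatible only for the indices with $F^o_{\alpha\beta}=0$, and stabilization serves to provide such indices.

We keep $N$ fixed and add new times instead. Let $A,B,C$ run through $1,\dots,N$ and the new indices $1^*,2^*,\dots$. Put
\[
u_A=\p_1\p_Af,\qquad w_k=u_{k^*},\qquad p=\p_1\p_0f,\qquad z=\lambda(v,p)-\lambda(v_\circ,s_\circ).
\]
Give $w_k$ weight $k+1$ and $z$ weight $1$. An \emph{open--closed system over $(F^c,F^o)$} is a compatible system
\begin{equation}\label{system}
\p_A\p_Bf=R_{AB}(u),\qquad \p_0\p_Af=Q_A(p,u)
\end{equation}
of the following form. The right hand sides are formal series in $v-v_\circ$, $w$ and $z$, with $R_{AB}=R_{BA}$, $R_{1A}=u_A$ and $Q_1=p$. The series $R_{Ak^*}$ and $Q_{k^*}$ have weight at least $k$. Finally,
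\begin{equation}\label{boundary}
R_{\alpha\beta}=F^c_{\alpha\beta},\quad Q_\alpha=F^o_\alpha(v,p),\quad R_{Ak^*}=0,\quad Q_{k^*}=z^k\qquad\text{at } w=0 .
\end{equation}
There is no restriction on $\alpha,\beta$. As in \cite{B}, no equation is imposed on $p$ as a function of $(t_0,t_1)$. The powers $z^k$ are the boundary descendant flows of \cite{BB1}.

We prove in Theorem~\ref{thm:existence} that open--closed systems exist over every $(F^c,F^o)$ and have dispersive deformations. If $F^c$ comes from a cohomological field theory, the deformation can be chosen to extend the Dubrovin--Zhang flows. Theorem~\ref{thm:classification} lists all open--closed systems: they are parametrized by a constant and a symmetric power series in two variables. Theorem~\ref{thm:AD} recovers the equations of \cite{B}. Theorem~\ref{thm:D} identifies the type D system, after correcting one constant, and gives an explicit $\hbar$--deformation of it. We do not claim that the dispersive deformations are unique, and we do not compare the two that we obtain in type D.

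Our systems are Legendre transforms of the product of the principal hierarchy with mKP. Such transforms of Hirota type equations were used in \cite{FHK}. The classification uses identities of Gibbons--Tsarev type, in the spirit of \cite{OS,O}. The use of $\lambda$ as a superpotential goes back to \cite{Alc}.

\section{Open potentials and tau--structures}

A \emph{tau--structure} on an algebra consists of commuting derivations $\p_I$ and elements $\Omega_{IJ}=\Omega_{JI}$ such that $\p_L\Omega_{IJ}$ is symmetric in $I,J,L$. If the index $0$ is present, we omit $\Omega_{00}$ and require symmetry only when at most one of $I,J,L$ is $0$.

The algebras below are generated by fields $\Omega_{1I}$, their derivatives and a parameter $\hbar$. The coefficient of $\hbar^n$ in $\Omega_{IJ}$ always contains exactly $n$ derivatives. Suppose that the $\p_1$--derivatives of the fields, together with the $\p_0,\p_1$--derivatives of $\Omega_{10}$, are free generators. Then a tau--structure is the same thing as a compatible system $\p_I\p_Jf=\Omega_{IJ}$.

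\subsection{Kernels}
Solve $\lambda(v,s)-\lambda(v_\circ,s_\circ)=z$ for $s=s(z)$, a series in $z$ and $v-v_\circ$. Put $b_\alpha(z):=F^o_\alpha(v,s(z))$, so that $b_1=s$. We have $s_\alpha=-\lambda_\alpha/\lambda_s$, and \eqref{oWDVV} gives
\begin{equation}\label{linear}
\frac{\p b_\alpha}{\p v^\beta}=F^o_{\alpha\beta}-\frac{\lambda_\alpha\lambda_\beta}{\lambda_s}=c_{\alpha\beta}^\gamma s_\gamma,\qquad\text{hence}\qquad s_{\alpha\beta}=c_{\alpha\beta}^\gamma s_{1\gamma}.
\end{equation}
By the second equality and WDVV equation, the form $c_\alpha^{\beta\gamma}s_\beta(z)s_\gamma(z')\,dv^\alpha$ is closed. A \emph{kernel} is an expression
\begin{equation}\label{kernel}
G=\kappa\log(z-z')+g(v;z,z'),\qquad \frac{\p g}{\p v^\alpha}=c_\alpha^{\beta\gamma}s_\beta(z)s_\gamma(z'),
\end{equation}
where $\kappa\in\CC$ and $g$ is a power series symmetric in $z,z'$. Thus $\kappa$ and the symmetric series $g(v_\circ;z,z')$ can be chosen freely, and they determine $G$.

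\subsection{Principal hierarchy}
Let $\mathcal M=\CC[[v-v_\circ]][\p_1^jv^\alpha:j\ge1][[\hbar]]$. Introduce auxiliary indices $[k]$, $k\geq0$.

\begin{proposition}\label{prop:principal}
For any kernel, $\mathcal M$ has a tau--structure such that at $\hbar=0$
\begin{equation}\label{principal}
\Omega^\pr_{\alpha\beta}=F^c_{\alpha\beta},\qquad \sum_k\Omega^\pr_{\alpha[k]}z^k=b_\alpha(z),\qquad \sum_{k,l}\Omega^\pr_{[k][l]}z^kz'^l=g .
\end{equation}
If $F^c$ is the genus zero potential of a cohomological field theory with unit, centered at $v_\circ$, one can take for $\Omega^\pr_{\alpha\beta}$ the Dubrovin--Zhang two--point functions.
\end{proposition}
\begin{proof}
Define $\Omega^\pr$ by \eqref{principal} and let $X_I$ be the gradient of $\Omega^\pr_{1I}$. By \eqref{linear} and \eqref{kernel}, $d\Omega^\pr_{IJ}=\eta(X_I\circ X_J,\cdot)$. Set $\p_Iu_\gamma=\p_1\Omega^\pr_{I\gamma}$, that is, $\p_Iv=X_I\circ\p_1v$. Then $\p_L\Omega^\pr_{IJ}=\eta(X_I\circ X_J\circ X_L,\p_1v)$ is symmetric, and so the derivations commute.

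For the second claim we may assume $v_\circ=0$. The second derivatives $\Omega_{\alpha,d;\beta,e}$ of the all--genera descendant potential are differential polynomials in the normal coordinates $v$, and they form a tau--structure. See \cite{BPS} for the semisimple case and \cite{BSS} in general.

A solution $h$ of $h_{\alpha\beta}=c_{\alpha\beta}^\gamma h_{1\gamma}$ is determined by the values of $h$ and $(\p/\p v^1)^dh_\beta$ at $0$. The solutions $\theta_{\alpha,d}=\Omega_{\alpha,d;1,0}|_{\hbar=0}$ satisfy $\theta_{\alpha,0}=u_\alpha$, $\theta_{\alpha,d}=O(v^{d+1})$ and $\p\theta_{\alpha,d}/\p v^1=\theta_{\alpha,d-1}$. Hence the coefficient of $z^k$ in $s(z)$ is a constant plus a sum $\sum_d a_k^{\alpha,d}\theta_{\alpha,d}$. Put $\p_{[k]}=\sum_d a_k^{\alpha,d}\p_{\alpha,d}$ and form the corresponding sums of two--point functions. At $\hbar=0$ they satisfy $d\Omega_{IJ}=\eta(X_I\circ X_J,\cdot)$, so after adding constants they satisfy \eqref{principal}.

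It remains to check convergence. Give the descendant time $t^{\alpha,j}$ and the variable $\p_1^jv^\alpha$ degree $1-j$, and give $\hbar^2$ degree $3$. By the dimension of $\overline{\mathcal M}_{g,n}$, as series in the times, $\Omega_{\alpha,d;\beta,e}$ has degree at least $d+e+1$ and $\p_1^jv^\alpha$ has degree at least $1-j$. The latter series equals $\delta^\alpha_1\delta_{j1}+t^{\alpha,j}$ up to terms of higher order in $(t,\hbar)$. Therefore the inverse substitution also respects the degree filtration. So each monomial of $\Omega_{\alpha,d;\beta,e}$ at $\hbar^{2g}$ has at least $d+e+1-3g$ undifferentiated factors, and the sums converge.
\end{proof}

\subsection{Modified KP hierarchy}
We check compatibility of equations in Fay form with the following lemma. Consider a system
\begin{equation}\label{prenormal}
\p_I\p_Jf=\Omega^0_{IJ}+\hbar\,r_{IJ},\qquad I,J\ne1,
\end{equation}
in which the equation with $I=J$ is omitted for some indices $I$, called \emph{free}. Here $\Omega^0_{IJ}$ is a polynomial in the fields $\p_1\p_Lf$. The term $r_{IJ}$ is a series in $\hbar$ whose coefficients are polynomials in the fields, the left hand sides and their derivatives. We may also allow $p^{-1}$.

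Let $\mathcal B$ be the algebra of series in $\hbar$ whose coefficients are polynomials (with $p^{-1}$, if allowed) in the generators $\p_1^j(\p_1\p_Lf)$ and, for free $L$, $\p_L^i\p_1^j(\p_1\p_Lf)$. Every derivative of a field or of a left hand side can be reduced by \eqref{prenormal} to an element of $\mathcal B$. This follows by induction on the order in $\hbar$ and on the number of derivatives other than $\p_1$. The system is compatible if the result does not depend on the way of reduction.

\begin{lemma}\label{lem:solitons}
Let $f_\circ$ be quadratic in the times, and let $\xi$ range over an irreducible family of linear forms in the times. Assume the following.
\begin{enumerate}
\item For any $n$ and generic $\xi_1,\dots,\xi_n$, the system has a solution with coefficients in the ring $\big(\CC[a_1,\dots,a_n]/(a_i^2)\big)[[\hbar]]$ that equals $f_\circ+\sum a_ie^{\xi_i}+O(a^2)$ at $\hbar=0$.
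\item The values at $t=0$ of the generators on $f=e^\xi$ are linearly independent functions of $\xi$.
\end{enumerate}
Then an element of $\mathcal B$ that vanishes on all these solutions is zero. In particular, \eqref{prenormal} is compatible.
\end{lemma}
\begin{proof}
Suppose a nonzero element vanishes on all of them. After dividing by a power of $\hbar$, it is nonzero at $\hbar=0$. Expand it there around the values of the generators on $f_\circ$, and let $n$ be the lowest degree that occurs. On the solution (1), its coefficient of $a_1\cdots a_n$ at $t=0$ is the polarization of the degree $n$ term, evaluated on the $n$ vectors described in (2). Only finitely many generators occur, and by (2) these vectors span the corresponding space. So the degree $n$ term is zero, a contradiction. Two reductions of one derivative agree on every solution, and therefore they coincide.
\end{proof}

Let $\mathcal K=\CC[\p_{1^*}^jx_k,\ \p_0^i\p_{1^*}^jy][[\hbar]]$, where $k\ge1$ and $i,j\geq0$. These generators have weights $k+1+j$ and $1+j$.

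\begin{proposition}\label{prop:mKP}
For any $\kappa\in\CC$, the algebra $\mathcal K$ has a tau--structure with indices $0,1^*,2^*,\dots$ and the following properties.
\begin{enumerate}
\item $\Omega^\KP_{1^*k^*}=x_k$ and $\Omega^\KP_{1^*0}=y$.
\item $\Omega^\KP_{k^*l^*}$ has weight $k+l$ and does not involve $y$, and $\Omega^\KP_{0k^*}$ has weight $k$.
\item Let $\delta=\sum_k kz'^{k-1}\p/\p x_k$. At $\hbar=0$ and $x=0$ we have
\[
\Omega^\KP_{0k^*}=y^k,\qquad \delta\Omega^\KP_{k^*l^*}=kl\,z'^{k+l-2},\qquad \delta\Omega^\KP_{0k^*}=\kappa\,\frac{ky^{k-1}-kz'^{k-1}}{y-z'} .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We drop the stars and first take $\kappa=1$. Put $D(\zeta)=\sum\zeta^{-k}\p_k/k$ and
\[
\Delta(\zeta)=\frac{e^{\hbar D(\zeta)}-1}{\hbar},\qquad \Delta_0=\frac{e^{-\hbar\p_0}-1}{\hbar},\qquad P(\zeta)=\zeta-\p_1\Delta(\zeta)f .
\]
The Fay form of mKP (cf.\ \cite{B,T2}) is
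\[
e^{\Delta(\zeta)\Delta(\zeta')f}=\frac{P(\zeta)-P(\zeta')}{\zeta-\zeta'},\qquad e^{\Delta(\zeta)\Delta_0f}=\frac{P(\zeta)+\p_1\Delta_0f}{\zeta}.
\]
Taking logarithms and coefficients gives a system \eqref{prenormal} in which the index $0$ is free.

Let $\rho_i^\pm=r_i\pm\hbar\nu_i/2$ and $\hbar\xi_i=\sum_kt_k\big((\rho_i^+)^k-(\rho_i^-)^k\big)+t_0\log(\rho_i^+/\rho_i^-)$. Consider the soliton tau--function
\begin{equation}\label{soliton}
\tau=\sum_{\Sigma\subset\{1,\dots,n\}}\ \prod_{i\in\Sigma}\frac{a_ie^{\xi_i}}{\hbar^2}\prod_{\substack{i,j\in\Sigma\\ i<j}}\mu_{ij},\qquad
\mu_{ij}=\frac{(\rho_i^+-\rho_j^+)(\rho_i^--\rho_j^-)}{(\rho_i^+-\rho_j^-)(\rho_i^--\rho_j^+)} .
\end{equation}
The coefficients of $\log\tau$ are sums over connected graphs with edge factors $\mu_{ij}-1=O(\hbar^2)$. Hence $f=\hbar^2\log\tau$ is regular in $\hbar$.

The first Fay identity holds for every KP tau--function \cite{T2}, in particular for \eqref{soliton} \cite{DJKM}. The operator $e^{\hbar D(\zeta)}$ multiplies $e^{\xi_i}$ by $(\zeta-\rho_i^-)/(\zeta-\rho_i^+)$, so this identity is rational in $\zeta,\zeta'$. At $\zeta'=0$ it becomes the second identity. At $\hbar=0$ the generators take the values $k\nu^{j+2}r^{k-1}$ and $\nu^{i+j+2}r^{-i-1}$ on $e^\xi$. These are linearly independent, so Lemma~\ref{lem:solitons} applies with $f_\circ=0$.

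Properties (1) and (2) are read off from the equations. For (3), note that at $\hbar=0$ we have $\delta P(\zeta)=-1/(\zeta-z')$. Hence, at $x=0$,
\[
\delta\big(D(\zeta)D(\zeta')f\big)=\frac1{(\zeta-z')(\zeta'-z')},\qquad \delta\big(D(\zeta)\p_0f\big)=\frac1{(\zeta-y)(\zeta-z')}.
\]

For $\kappa\ne0$, replace $\Omega_{kl}$ by $\Omega_{kl}/\kappa$ and $\p_0$ by $\kappa\p_0$. At $\hbar=0$ the resulting equations are polynomial in $\kappa$. They therefore also give a tau--structure for $\kappa=0$, which we take to be independent of $\hbar$.
\end{proof}

\subsection{Open potentials of type A and D}\label{sec:AD}
For $A_N$ put $P=\zeta-\sum_{\gamma\le N}u_\gamma\zeta^{-\gamma}$. By \cite[Section 3.1]{B},
\begin{equation}\label{genA}
\sum_{\alpha\le N}\zeta^{-\alpha}F^o_\alpha\equiv-\log\frac{P-s}{\zeta}\pmod{\zeta^{-N-1}},
\end{equation}
and $F^o_{\alpha\beta}=0$ for $\alpha+\beta\le N+1$.

For $D_N$ we take $F^c$ from \cite{BDbN}, with $\eta_{\alpha,N-\alpha}=\eta_{NN}=1$. Let $\mathsf v_b$ be the unfolding coordinates, as in \cite[Section 2.2]{B}, and put $P=\zeta-\sum_{\gamma<N}u_\gamma\zeta^{1-2\gamma}$. The formula for $\mathsf v_b$ given there says that $\p\mathsf v_b/\p v^\alpha$ is the coefficient of $\zeta^{1-2\alpha}$ in $P^{1-2b}$. The variable $v^N$ enters $F^c$ only through the term $\frac12\mathsf v_1(v^N)^2$. The open potential of \cite[Section 5.2]{BB2} is normalized differently. Evaluating it at the unfolding parameters $2\mathsf v_b$ and $2\sqrt{-1}\,v^N$ and dividing by $2$, we get the solution that matches our $F^c$:
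\[
F^o=\frac{s^{2N-1}}{2^{N-1}(2N-1)(2N-2)}+\sum_{b=1}^{N-1}\frac{\mathsf v_bs^{2b-1}}{2^{b-1}(2b-1)}-\frac{(v^N)^2}{s}.
\]
It follows that, modulo $\zeta^{1-2N}$,
\begin{equation}\label{genD}
\sum_{\alpha<N}\zeta^{1-2\alpha}F^o_\alpha\equiv\frac1{\sqrt2}\log\frac{\sqrt2P+s}{\sqrt2P-s},\qquad
\sum_{\alpha<N}\zeta^{1-2\alpha}F^c_{\alpha N}\equiv\frac{u_N}{P},\qquad F^o_N=-\frac{2u_N}{s}.
\end{equation}
Moreover, $F^o_{\alpha\beta}=0$ if $\alpha+\beta\le N$ or $\alpha<\beta=N$.

\section{Open--closed system of arbitrary type}

Consider the polynomials over $\CC[[v-v_\circ]]$ in $\hbar$ and in the variables
\[
\p_1^jv^\alpha\ \ (j\geq1),\qquad \p_1^jw_k,\qquad \p_0^i\p_1^jz,
\]
of weights $j$, $k+1+j$ and $1+j$ respectively. Let $\mathcal A$ be the completion of this algebra with respect to the weight and to powers of $\hbar$. A \emph{dispersive deformation} of \eqref{system} is a tau--structure on $\mathcal A$ with $\Omega_{1A}=u_A$ and $\Omega_{10}=p$ that gives \eqref{system} at $\hbar=0$.

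\begin{theorem}\label{thm:existence}
Every kernel $G$ defines an open--closed system over $(F^c,F^o)$ together with a dispersive deformation. When all $\p_1^jw_k$ are set to zero, the deformed equation for $\p_\alpha\p_\beta f$ becomes $\p_\alpha\p_\beta f=\Omega^\pr_{\alpha\beta}$. Here $\Omega^\pr$ is any tau--structure as in Proposition~\ref{prop:principal}.
\end{theorem}
\begin{proof}
Let $\mathcal A'$ be the tensor product of $\mathcal M$ and $\mathcal K$, completed in the same way as $\mathcal A$. Identify the index $[0]$ with $0$. Put $\p_I=\p_I^\pr+\p_I^\KP$ and $\Omega=\Omega^\pr+\Omega^\KP$, where a summand is zero if it does not have the required indices. This is a tau--structure on $\mathcal A'$.

Let $E$ be the symmetric matrix whose only nonzero entries are $E^{[k]k^*}=E^{k^*[k]}=1$, $k\ge1$. Define
\begin{equation}\label{Legendre}
S=(1-\Omega E)^{-1},\qquad \widetilde\Omega=S\,\Omega,\qquad \widetilde\p_I=\sum_JS_I^J\p_J .
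\end{equation}
These formulae express the change of variables $\tilde t^I=t^I-\sum_JE^{IJ}\p_Jf$. The series converge, because each index $k^*$ raises the weight by $k$. We have $S_I^0=\delta_I^0$, so the missing entry $\Omega_{00}$ would only enter $\widetilde\Omega_{00}$.

\emph{Step 1: \eqref{Legendre} is a tau--structure.} The matrix $\widetilde\Omega$ is symmetric and $S=1+\widetilde\Omega E$. For any derivation $\delta$,
\begin{equation}\label{variation}
\delta\widetilde\Omega=S\,(\delta\Omega)\,S^T .
\end{equation}
Therefore $\widetilde\p_L\widetilde\Omega_{IJ}=\sum S_I^{I'}S_J^{J'}S_L^{L'}\p_{L'}\Omega_{I'J'}$ is symmetric. It follows that
\[
[\widetilde\p_I,\widetilde\p_J]=\sum_{L,L'}\big(\widetilde\p_I\widetilde\Omega_{JL}-\widetilde\p_J\widetilde\Omega_{IL}\big)E^{LL'}\p_{L'}=0 .
\]
We keep only the flows with indices $0$ and $A$.

\emph{Step 2: the new fields are free generators.} Put $\tilde u_A=\widetilde\Omega_{1A}$ and $\tilde p=\widetilde\Omega_{10}$, and define $\tilde v,\tilde w,\tilde z$ accordingly. The series $\sigma=ds/dz|_{z=0}$ is invertible. Modulo $\hbar$ and terms of higher weight,
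\[
\tilde v=v,\qquad \tilde w_k=\sigma x_k,\qquad \tilde z=y,\qquad \widetilde\p_1=\p_1^\pr+\sigma\p^\KP_{1^*},\qquad \widetilde\p_0=\p_0^\KP .
\]
Here we used that $\tilde p=s(0)+\sigma y$ modulo $\hbar$ and weight $2$, and that all $\p_I^\pr$ raise the weight. In the same sense,
\[
\widetilde\p_1^{\,j}\tilde v=\p_1^jv,\qquad \widetilde\p_1^{\,j}\tilde w_k=\sigma^{j+1}\p_{1^*}^jx_k+\cdots,\qquad \widetilde\p_0^{\,i}\widetilde\p_1^{\,j}\tilde z=\sigma^j\p_0^i\p_{1^*}^jy+\cdots .
\]
The dots are $\mathcal M$--linear combinations of the same generators with smaller $j$.

Consider the homomorphism $\mathcal A\to\mathcal A'$ that sends the generators to these elements. Modulo $\hbar$ it is bijective on the associated graded algebras. By completeness it is an isomorphism. It preserves the number of derivatives minus the power of $\hbar$. By the same argument it identifies the subalgebra not involving $z$ with the subalgebra not involving $y$, which contains all $\widetilde\Omega_{AB}$. Transporting \eqref{Legendre} to $\mathcal A$, we get a compatible system. At $\hbar=0$ it has the form \eqref{system}, with the required bounds on the weights.

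\emph{Step 3: boundary conditions.} Set all $\p_{1^*}^jx_k$ to zero. Then $\Omega^\KP_{k^*l^*}=0$, so $\widetilde\Omega_{Ak^*}=0$ and $\widetilde\Omega_{\alpha\beta}=\Omega^\pr_{\alpha\beta}$. Also $\widetilde\p_1^{\,j}\tilde w_k=0$ and $\widetilde\p_1^{\,j}\tilde v=\p_1^jv$. If moreover $\hbar=0$, then
\[
\widetilde\Omega_{0k^*}=y^k,\qquad \widetilde\Omega_{0\alpha}=\sum_{k\ge0}\Omega^\pr_{\alpha[k]}y^k=b_\alpha(y).
\]
For $\alpha=1$ this gives $\tilde p=s(y)$, so $\tilde z=y$. This proves \eqref{boundary} and the second claim.
\end{proof}

\subsection{The flows}
From now until the end of this section, $\hbar=0$. For an open--closed system put
\[
\phi_A=\frac{\p Q_A}{\p p},\qquad \p^C=\frac{\p}{\p u_C},\qquad V(p)=\sum_C\phi_C(p)\,\p^C .
\]

\begin{proposition}\label{prop:GT}
There is a unique $K(p,p')$, depending also on $u$, such that $(p-p')K$ is a power series and
\begin{align}
V(p)R_{AB}&=\phi_A(p)\phi_B(p),\label{GT1}\\
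V(p')Q_A(p)&=\big(\phi_A(p)-\phi_A(p')\big)K(p,p').\label{GT2}
\end{align}
Write $K_{ij}=K(p_i,p_j)$ and $\beta_{ij}=\p K_{ij}/\p p_i$. Then $\beta_{12}=\beta_{21}$ and
\begin{equation}\label{GT3}
V(p_2)K_{31}=K_{32}\frac{\p K_{31}}{\p p_3}+K_{12}\frac{\p K_{31}}{\p p_1}+\beta_{12}(K_{31}-K_{32}).
\end{equation}
\end{proposition}
\begin{proof}
Compare the coefficients of $\p_1p$ and of $\p_1u$ in $\p_0R_{AB}=\p_BQ_A$. We get \eqref{GT1} and
\begin{equation}\label{forms}
\sum_C\p^CR_{AB}\,dQ_C=\phi_A\,dQ_B+\sum_C\p^CQ_A\,dR_{BC},
\end{equation}
where $d$ is taken at fixed $p$. Evaluate \eqref{forms} on $V(p')$ and put $H_A=V(p')Q_A(p)$. By \eqref{GT1} the right hand side becomes $\phi_A(p)H_B+\phi_B(p')H_A$. The left hand side is symmetric in $A,B$, so
\[
\big(\phi_A(p)-\phi_A(p')\big)H_B=\big(\phi_B(p)-\phi_B(p')\big)H_A .
\]
By \eqref{boundary}, $\phi_{2^*}(p)-\phi_{2^*}(p')$ is $p-p'$ times a unit. This gives \eqref{GT2}.

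Write $\phi^i_A=\phi_A(p_i)$ and $V_j=V(p_j)-\sum_{i\ne j}K_{ij}\,\p/\p p_i$. For $i\ne j$, \eqref{GT2} gives
\[
V_jQ_A(p_i)=-K_{ij}\phi^j_A,\qquad V_j\phi^i_A=\beta_{ij}(\phi^i_A-\phi^j_A).
\]
Hence $W=[V_2,V_1]-(\beta_{12}+\beta_{21})(V_1-V_2)$ annihilates every $u_C$, and so every function of $u$. Using \eqref{GT1} we find
\[
0=WR_{AB}=(\beta_{12}-\beta_{21})(\phi^1_A-\phi^2_A)(\phi^1_B-\phi^2_B),
\]
so $\beta_{12}=\beta_{21}$.

Next, $WQ_A(p_3)=\phi^3_A\,Wp_3$. By the formulae above, the left hand side is a combination of $\phi_A^1$ and $\phi_A^2$ with coefficients independent of $A$. The coefficient of $\phi_A^1$ is $-V_2K_{31}+\beta_{12}(K_{31}-K_{32})$. The matrix $(\phi^i_{k^*})_{i,k\le3}$ is nondegenerate, since at $w=0$ it is a rescaled Vandermonde matrix. So this coefficient vanishes, which is \eqref{GT3}.
\end{proof}

Equation \eqref{GT1} shows why infinitely many times are needed. With finitely many, the $\phi_A$ would span a finite--dimensional algebra over the functions of $u$, and so would not depend on $p$.

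At $w=0$ we have $\phi_{k^*}=kz^{k-1}\lambda_s$. So \eqref{GT1} and \eqref{oWDVV} give
\[
\sum_{k\ge1}kz^{k-1}\frac{\p R_{\alpha\beta}}{\p w_k}\Big|_{w=0}=F^o_{\alpha\beta}(v,s(z)).
\]
Thus the derivatives $F^o_{\alpha\beta}$, which must vanish in \cite{B}, are here the first correction to the closed equations.

\begin{theorem}\label{thm:classification}
Every open--closed system over $(F^c,F^o)$ comes from a kernel $G$ by Theorem~\ref{thm:existence}. The kernel is unique up to an additive constant, and
\begin{equation}\label{KG}
K(p,p')\big|_{w=0}=-\frac{\p G}{\p p'},\qquad\text{where } p=s(z),\ p'=s(z').
\end{equation}
\end{theorem}
\begin{proof}
\emph{Step 1: the system built from $G$ satisfies \eqref{KG}.} We work at $x=0$, where $y=z$. Put $b_{k^*}(z)=z^k$ and let a dot denote $d/dz$, so that $\dot b_A=\phi_A\dot s$. From $S=1+\widetilde\Omega E$ we get
\[
\sum_{l\ge1}S_A^{l^*}z'^l=b_A(z')-b_A(0),\qquad \sum_{l\ge1}S_0^{l^*}z'^l=g(z,z')-g(z,0).
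\]
Apply \eqref{variation} to the derivation $\delta$ of Proposition~\ref{prop:mKP}:
\[
\delta\widetilde\Omega_{AB}=\dot b_A(z')\dot b_B(z'),\qquad
\delta\widetilde\Omega_{0A}=\frac{\kappa\,\dot b_A(z)}{z-z'}+\frac{\p G}{\p z'}\,\dot b_A(z').
\]
The first formula with $B=1$ shows that $\delta=\dot s(z')^2V(p')$ on functions of $u$. The second with $A=1$ gives $\delta p$. Therefore
\[
\dot s(z')^2\,V(p')Q_A(p)=\delta\widetilde\Omega_{0A}-\phi_A(p)\,\delta p=\frac{\p G}{\p z'}\,\dot s(z')\big(\phi_A(p')-\phi_A(p)\big).
\]
This is \eqref{KG}.

\emph{Step 2: a system is determined by $K|_{w=0}$.} Let $\mathfrak w^n$ consist of the series all of whose monomials have degree at least $n$ in $w$. Since $\phi_{k^*}\equiv kz^{k-1}\lambda_s$ modulo $\mathfrak w$, for $n\ge1$ and $h$ independent of $p$ we have
\begin{equation}\label{induction}
h\in\mathfrak w^n\ \text{ and }\ V(p)h\in\mathfrak w^n\quad\Longrightarrow\quad h\in\mathfrak w^{n+1}.
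\end{equation}
Suppose that $R$, $Q$ and $(p-p')K$ of two systems agree modulo $\mathfrak w^n$. Then so do their vector fields $V$ and the right hand sides of \eqref{GT1}--\eqref{GT3}. By \eqref{induction}, they agree modulo $\mathfrak w^{n+1}$. The case $n=1$ holds by \eqref{boundary} and the assumption on $K$.

\emph{Step 3: $K|_{w=0}$ is determined by its value at $v_\circ$.} Let $\Gamma$ be the difference of the functions $K|_{w=0}$ of two systems. Let $\mathfrak m$ be the ideal generated by $v-v_\circ$, and suppose $(p-p')\Gamma\in\mathfrak m^n$ with $n\ge1$. By \eqref{GT1}, the terms of $R$ linear in $w$ are the same for both systems. By \eqref{GT2}, the operator $U=\sum_k\phi_{k^*}(p')\,\p/\p w_k|_{w=0}$ sends the difference of the two series $Q_A$ to $(\phi_A(p)-\phi_A(p'))\Gamma$. In particular, the terms of $Q$ linear in $w$ agree modulo $\mathfrak m^n$.

Antisymmetrize \eqref{forms} in $A=1^*$, $B=2^*$ and evaluate it on $\p/\p v^\alpha$:
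\[
\phi_A\frac{\p Q_B}{\p v^\alpha}-\phi_B\frac{\p Q_A}{\p v^\alpha}=\sum_C\Big(\p^CQ_B\frac{\p R_{AC}}{\p v^\alpha}-\p^CQ_A\frac{\p R_{BC}}{\p v^\alpha}\Big).
\]
Apply $U$ and subtract the identities for the two systems. Since $R_{AC}=R_{BC}=0$ at $w=0$, modulo $\mathfrak m^n$ only the terms containing $\p\Gamma/\p v^\alpha$ remain:
\[
\big(\phi_B(p)\phi_A(p')-\phi_A(p)\phi_B(p')\big)\frac{\p\Gamma}{\p v^\alpha}\in\mathfrak m^n .
\]
The factor in brackets is $2\lambda_s(p)\lambda_s(p')(z-z')$, which is $p-p'$ times a unit. Hence $(p-p')\Gamma\in\mathfrak m^{n+1}$, and by induction $\Gamma=0$.

\emph{Step 4: the kernel.} Take any open--closed system and set $w=0$, $v=v_\circ$. The form
\[
\omega=-K(p',p)\,dp-K(p,p')\,dp'
\]
is symmetric, and it is closed because $\beta_{12}=\beta_{21}$. It equals $\kappa(p)\,d\log(p-p')$ plus a regular form, where $\kappa(p)$ is the value of $(p-p')K$ on the diagonal. Closedness forces $\kappa(p)$ to be constant. Thus $\omega=d\big(\kappa\log(z-z')+g_\circ\big)$ for a symmetric series $g_\circ$, unique up to a constant. By Steps 1--3, the system coincides with the one built from the kernel with these initial data. The constant enters only $\Omega^\pr_{[0][0]}$, which is not used.
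\end{proof}

\subsection{Types A and D}

\begin{theorem}\label{thm:AD}
For $A_N$ with $N\geq2$, and for $D_N$ with $s_\circ\neq0$, the expressions
\[
G^{\mathrm A}=\log\big(s(z)-s(z')\big),\qquad G^{\mathrm D}=\log\frac{s(z)-s(z')}{s(z)+s(z')}
\]
are kernels. In the corresponding systems, $Q_\alpha=F^o_\alpha(v,p)$ for all $\alpha$, and $R_{\alpha\beta}=F^c_{\alpha\beta}$ whenever $F^o_{\alpha\beta}=0$. These equalities hold identically in $w$.
\end{theorem}
\begin{proof}
Let $K^\circ=-\p G/\p p'$, that is, $K^\circ=1/(p-p')$ in type A and $K^\circ=2p/(p^2-p'^2)$ in type D. By \eqref{genA} and \eqref{genD}, the derivation $\lambda_\gamma(p')\p^\gamma$ sends $P$ to $-1/(P-p')$ and to $-2P/(2P^2-p'^2)$ respectively, to the relevant order in $\zeta^{-1}$. In type D it sends $u_N$ to $2u_N/p'^2$. Applying it to \eqref{genA} and \eqref{genD}, we get
\begin{equation}\label{Loewner}
\lambda_\gamma(p')\,\p^\gamma F^o_\alpha(p)=\big(\lambda_\alpha(p)-\lambda_\alpha(p')\big)K^\circ(p,p').
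\end{equation}

Put $\Theta_\alpha=c_\alpha^{\beta\gamma}\lambda_\beta(p)\lambda_\gamma(p')$. Equations \eqref{oWDVV} and \eqref{Loewner} give
\[
\Theta_\alpha=\lambda_\alpha(p)\,\Theta_1-\lambda_s(p)\big(\lambda_\alpha(p)-\lambda_\alpha(p')\big)K^\circ(p,p').
\]
Each $\Theta_\alpha$ is symmetric in $p,p'$, and $\lambda_2$ is not constant in $p$. Hence $\Theta_1=\lambda_s(p)K^\circ(p,p')+\lambda_s(p')K^\circ(p',p)$, and
\[
\frac{\Theta_\alpha}{\lambda_s(p)\lambda_s(p')}=-s_\alpha(z)K^\circ(p',p)-s_\alpha(z')K^\circ(p,p').
\]
The right hand side is $\p G/\p v^\alpha$ at fixed $z,z'$. So $G$ is a kernel with $\kappa=1$.

By \eqref{KG}, $K=K^\circ$ at $w=0$. Direct substitution shows that the right hand side of \eqref{GT3} vanishes for both functions $K^\circ$. Induction with \eqref{induction} then gives $K=K^\circ$. Comparing \eqref{GT2} with \eqref{Loewner}, the same induction gives $Q_\alpha=F^o_\alpha$. Now \eqref{GT1} and \eqref{oWDVV} give $V(p)(R_{\alpha\beta}-F^c_{\alpha\beta})=\lambda_sF^o_{\alpha\beta}$, and \eqref{induction} proves the last claim.
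\end{proof}

\section{Open--closed system of type D}

In this section $f=f(\bar t_1,t_0,t_1,t_2,\dots)$, $\bar\p=\p/\p\bar t_1$ and $\bar u=\p_1\bar\p f$. The type D system of \cite{B} is
\begin{equation}\label{Dsystem}
\p_\alpha\p_\beta f=F^c_{\alpha\beta},\qquad \p_0\p_\alpha f=F^o_\alpha,\qquad \p_\alpha\bar\p f=F^c_{\alpha N},\qquad \p_0\bar\p f=\epsilon\,\bar u/p .
\end{equation}
The potentials are those of $D_N$ with $N$ large, and $u_N=\bar u$, $s=p$.

The arXiv version of \cite{B} has $\epsilon=1$, because it combines the normalizations of \cite{BDbN} and \cite{BB2}. This value has to be corrected. From $\p_0\p_2f=p^3/6+u_1p$ and $\p_2\bar\p f=u_1\bar u$ one finds
\[
\bar\p(\p_0\p_2f)-\p_2(\p_0\bar\p f)=(1+\epsilon/2)\,p\,\p_1\bar u .
\]
We therefore take $\epsilon=-2$, in agreement with \eqref{genD}.

\subsection{Modified BKP hierarchy}
We now put $D(\zeta)=\sum_{\alpha\ge1}\zeta^{1-2\alpha}\p_\alpha$ and
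\[
T(\zeta)=e^{2\hbar D(\zeta)},\qquad T_0=e^{\sqrt2\,\hbar\p_0},\qquad \Delta(\zeta)=\frac{T(\zeta)-1}{2\hbar},\qquad \Delta_0=\frac{T_0-1}{2\hbar}.
\]
Let $P=\zeta-\p_1\Delta(\zeta)f$ and $P_0=-\p_1\Delta_0f$. Write $\Delta$ for $\Delta(\zeta)$, and let primes denote the substitution of $\zeta'$ for $\zeta$. Consider the equations
\begin{align}
\big(P+P'-2\hbar\,\p_1\Delta\Delta'f\big)\,e^{2\Delta\Delta'f}&=\frac{\zeta+\zeta'}{\zeta-\zeta'}\,(P-P'),\label{F1}\\
\big(P+P_0-2\hbar\,\p_1\Delta\Delta_0f\big)\,e^{2\Delta\Delta_0f}&=P-P_0,\label{F2}\\
(P-\hbar\p_1)\,\Delta\bar\p f&=\bar u,\label{F3}\\
(P_0-\hbar\p_1)\,\Delta_0\bar\p f&=\bar u.\label{F4}
\end{align}

To interpret them, put $\tau=e^{f/2\hbar^2}$. Equation \eqref{F1} is the differential Fay identity of BKP hierarchy \cite{T1,T2} in the times $t_\alpha/((2\alpha-1)\hbar)$. Define
\[
\Psi=\exp\Big(-\frac1\hbar\sum_\alpha\frac{\zeta^{2\alpha-1}t_\alpha}{2\alpha-1}\Big)\frac{T(\zeta)\tau}{\tau},\qquad \psi=\frac{T_0\tau}{\tau}.
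\]
Then $\hbar\p_1\log\Psi=-P$, $\hbar\p_1\log\psi=-P_0$ and $T_0\Psi=\Psi e^{2\Delta\Delta_0f}$. So \eqref{F2}--\eqref{F4} read
\[
\p_1(\psi\,T_0\Psi)=\psi\,\p_1\Psi-\Psi\,\p_1\psi,\qquad (\hbar^2\p_1\bar\p+\bar u)\Psi=0,\qquad (\hbar^2\p_1\bar\p+\bar u)\psi=0 .
\]
The second equation is the linear problem for the first time $\bar t_1$ of the second BKP component. The other two say that the shift $T_0$ is the Darboux--Moutard transformation with eigenfunction $\psi$.

In the same way, mKP is a chain of Darboux transformations of KP. We therefore call \eqref{F1}--\eqref{F4} the \emph{modified two--component BKP hierarchy}, with one time kept in the second component. The transformations themselves are well known (see \cite{N,Z,CCW}). The next theorem shows that their chain is a compatible deformation of \eqref{Dsystem}.

\begin{theorem}\label{thm:D}
Equations \eqref{F1}--\eqref{F4} are equivalent to a compatible system \eqref{prenormal} in which the indices of $t_0$ and $\bar t_1$ are free and $p^{-1}$ is allowed. At $\hbar=0$ this system is \eqref{Dsystem} with $\epsilon=-2$.
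\end{theorem}
\begin{proof}
The bracket on the left of \eqref{F1} equals $\zeta+\zeta'-\p_1(T(\zeta)T(\zeta')-1)f/2\hbar$. It is divisible by $\zeta+\zeta'$, because $T(\zeta)T(-\zeta)=1$. So we can solve \eqref{F1} and \eqref{F2} for the exponents, as series in $\zeta^{-1},\zeta'^{-1}$. We also divide \eqref{F3} by $P$ and \eqref{F4} by $P_0=-p/\sqrt2+O(\hbar)$. The coefficients of $\zeta^{1-2\alpha}\zeta'^{1-2\beta}$ and $\zeta^{1-2\alpha}$ with $\alpha,\beta\ge2$, together with \eqref{F4}, form a system \eqref{prenormal}.

We now construct solutions of all the equations \eqref{F1}--\eqref{F4} to which Lemma~\ref{lem:solitons} applies. This proves compatibility, and also shows that the remaining coefficients are consequences of the chosen ones. Put $\rho_i^\pm=\hbar\nu_i/2\pm r_i$ and
\[
X_i(\zeta)=\prod_{\pm}\frac{\zeta+\rho_i^\pm}{\zeta-\rho_i^\pm},\qquad
\hbar\xi_i=\sum_\pm\Big(\sum_\alpha\frac{(\rho_i^\pm)^{2\alpha-1}}{2\alpha-1}\,t_\alpha+\frac{\bar t_1}{\rho_i^\pm}\Big)+\frac{t_0}{\sqrt2}\log X_i(1).
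\]
Define $\tau$ by the sum \eqref{soliton}, with $a_i/2$ in place of $a_i$ and with
\[
\mu_{ij}=\prod_{a,b\in\{+,-\}}\frac{\rho_i^a-\rho_j^b}{\rho_i^a+\rho_j^b}=1+O(\hbar^2).
\]
This is a BKP soliton tau--function \cite{DJKM}. So $h=2\hbar^2\log\tau$ satisfies \eqref{F1}, and it is regular in $\hbar$ as before.

The operator $T(\zeta)$ multiplies $e^{\xi_i}$ by $X_i(\zeta)$. Hence \eqref{F1} for $h$ is an identity of rational functions of $\zeta,\zeta'$. On functions of the $e^{\xi_i}$ we have $\Delta(1)=\Delta_0$, and $\Delta(\zeta')=\zeta'\bar\p+O(\zeta'^2)$ as $\zeta'\to0$. Set
\[
f=h+f_\circ,\qquad f_\circ=-t_1\bar t_1-\sqrt2\,t_0\Big(\bar t_1+\sum_\alpha\frac{t_\alpha}{2\alpha-1}\Big).
\]
Adding $f_\circ$ changes neither $P$ nor \eqref{F1}. We have
\[
P_0=P(1),\qquad e^{2\Delta\Delta_0f}=\frac{\zeta-1}{\zeta+1}\,e^{2\Delta\Delta(1)h}.
\]
So \eqref{F1} for $h$ at $\zeta'=1$ is \eqref{F2} for $f$. The term of \eqref{F1} linear in $\zeta'$ at $\zeta'=0$ is
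\[
(P-\hbar\p_1)\big(\Delta\bar\p h-\zeta^{-1}\big)=\p_1\bar\p h-1 .
\]
This is \eqref{F3} for $f$, and at $\zeta=1$ it is \eqref{F4}.

At $\hbar=0$ the phases become
\[
\xi=\nu\Big(\sum_\alpha r^{2\alpha-2}t_\alpha-\frac{\bar t_1}{r^2}+\frac{\sqrt2\,t_0}{1-r^2}\Big).
\]
Up to nonzero constants, the generators $\p_1^ju_\alpha$, $\bar\p^i\p_1^j\bar u$ and $\p_0^i\p_1^jp$ take on $e^\xi$ the values
\[
\nu^{j+2}r^{2\alpha-2},\qquad \nu^{i+j+2}r^{-2i-2},\qquad \nu^{i+j+2}(1-r^2)^{-i-1}.
\]
These are linearly independent by partial fractions. Also $p=-\sqrt2\ne0$ on $f_\circ$. So Lemma~\ref{lem:solitons} applies.

Finally, at $\hbar=0$ equations \eqref{F2}--\eqref{F4} become
\[
D(\zeta)\p_0f=\frac1{\sqrt2}\log\frac{\sqrt2P+p}{\sqrt2P-p},\qquad D(\zeta)\bar\p f=\frac{\bar u}{P},\qquad p\,\p_0\bar\p f=-2\bar u .
\]
By \eqref{genD} these are the last three families in \eqref{Dsystem}.

Let $R_{\alpha\beta}$ be the value of $\p_\alpha\p_\beta f$ given by \eqref{F1} at $\hbar=0$. By compatibility, $\lambda_\alpha\lambda_\beta=\lambda_\gamma\,\p^\gamma R_{\alpha\beta}$, as in \eqref{GT1}. For $N\ge\alpha+\beta$, the function $F^c_{\alpha\beta}$ satisfies the same identity by \eqref{oWDVV}. The $\lambda_\gamma$ are linearly independent functions of $p$, and both $R_{\alpha\beta}$ and $F^c_{\alpha\beta}$ vanish at $u=0$. Hence $R_{\alpha\beta}=F^c_{\alpha\beta}$ (cf.\ \cite[Theorem 7.1]{BDbN}).
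\end{proof}

\begin{thebibliography}{BDbN}

\bibitem[Alc]{Alc} A. Alcolado, \emph{Extended Frobenius manifolds and the open WDVV equations}, PhD thesis, McGill University, 2017.

\bibitem[Alm]{Alm} G. F. Almeida, \emph{Open Hurwitz flat F manifolds}, preprint, 2025.

\bibitem[B]{B} A. Basalaev, \emph{Integrable systems associated to open extensions of type A and D Dubrovin--Frobenius manifolds}, J. Phys. A 55 (2022), 295202; arXiv:2201.12842.

\bibitem[B2]{B2} A. Basalaev, \emph{BKP and CKP hierarchies via orbifold Saito theory}, arXiv:2602.06736.

\bibitem[BB1]{BB1} A. Basalaev, A. Buryak, \emph{Open WDVV equations and Virasoro constraints}, arXiv:1901.10393.

\bibitem[BB2]{BB2} A. Basalaev, A. Buryak, \emph{Open Saito theory for A and D singularities}, arXiv:1909.00598.

\bibitem[BDbN]{BDbN} A. Basalaev, P. Dunin-Barkowski, S. Natanzon, \emph{Integrable hierarchies associated to infinite families of Frobenius manifolds}, arXiv:2007.11974.

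\bibitem[BR]{BR} A. Basalaev, A. Rarovskii, \emph{Open extension of a genus zero Hurwitz--Frobenius manifold}, arXiv:2609.26948.

\bibitem[BSS]{BSS} X. Blot, A. Sauvaget, S. Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, arXiv:2406.16632.

\bibitem[BPS]{BPS} A. Buryak, H. Posthuma, S. Shadrin, \emph{A polynomial bracket for the Dubrovin--Zhang hierarchies}, arXiv:1009.5351.

\bibitem[CCW]{CCW} M. Chen, J. Cheng, J. Wang, \emph{Transformations of the 2--component BKP tau functions}, arXiv:2511.15384.

\bibitem[DJKM]{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, \emph{Transformation groups for soliton equations}, in: Nonlinear integrable systems---classical theory and quantum theory, World Scientific, 1983, 39--119.

\bibitem[DZ]{DZ} B. Dubrovin, Y. Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

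\bibitem[FHK]{FHK} E. Ferapontov, L. Hadjikos, K. Khusnutdinova, \emph{Integrable equations of the dispersionless Hirota type and hypersurfaces in the Lagrangian Grassmannian}, Int. Math. Res. Not. (2010), 496--535.

\bibitem[HS]{HS} A. Horev, J. Solomon, \emph{The open Gromov--Witten--Welschinger theory of blowups of the projective plane}, arXiv:1210.4034.

\bibitem[M1]{M1} S. Ma, \emph{Solutions to open WDVV equations for the universal Whitham hierarchy}, arXiv:2512.03455.

\bibitem[M2]{M2} S. Ma, \emph{The stability limit of prepotentials for Hurwitz--Frobenius manifolds: an infinite-dimensional approach}, arXiv:2601.18152.

\bibitem[N]{N} J. Nimmo, \emph{Darboux transformations from reductions of the KP hierarchy}, in: Nonlinear evolution equations and dynamical systems, World Scientific, 1995, 168--177.

\bibitem[O]{O} A. Odesskii, \emph{Integrable structures of dispersionless systems and differential geometry}, arXiv:1609.08969.

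\bibitem[OS]{OS} A. Odesskii, V. Sokolov, \emph{Classification of integrable hydrodynamic chains}, arXiv:1001.0020.

\bibitem[T1]{T1} K. Takasaki, \emph{Dispersionless Hirota equations of two-component BKP hierarchy}, arXiv:nlin/0604003.

\bibitem[T2]{T2} K. Takasaki, \emph{Differential Fay identities and auxiliary linear problem of integrable hierarchies}, arXiv:0710.5356.

\bibitem[Z]{Z} A. Zabrodin, \emph{Revisiting B\"acklund--Darboux transformations for KP and BKP integrable hierarchies}, arXiv:2506.07208.

\end{thebibliography}
\end{document}
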